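\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rr}{\rightrightarrows}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\AUT}{\underline{\mathrm{Aut}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{On the inverse problem for the symmetries of a differentiable stack}
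\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector fields on a differentiable stack form a Lie 2-algebra, and its automorphisms form a 2-group. We solve the inverse problem for both structures in finite dimensions. Every finite dimensional Lie 2-algebra, integrable or not, is equivalent to the Lie 2-algebra of all multiplicative vector fields on a Hausdorff Lie groupoid. Every group object in differentiable stacks is the full automorphism 2-group of a differentiable stack. In particular, the string 2-group is the automorphism 2-group of a finite dimensional stack carrying no additional structure, and every Lie group is the Picard group of a Lie groupoid.
\end{abstract}

\tableofcontents

\section{Introduction}

Multiplicative vector fields on Lie groupoids were studied by Mackenzie and Xu \cite{MX}. Hepworth \cite{Hep} identified them with vector fields on the quotient stack, and conjectured that they form a Lie 2-algebra. This was proved by Berwick-Evans and Lerman \cite{BEL} and, in the wider setting of $\mathcal{LA}$-groupoids, by Ortiz and Waldron \cite{OW}. The resulting Lie 2-algebra $L_\G$ is a Morita invariant of the Lie groupoid $\G$. It is the infinitesimal counterpart of the automorphism 2-group of the stack.

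Up to equivalence, a Lie 2-algebra amounts to a Lie algebra $\g$, a $\g$-module $V$ and a class in $H^3(\g,V)$. For $L_\G$, the Lie algebra $\g$ is that of the geometric vector fields of \cite{OW}. The results just quoted leave open which triples occur. For example, they do not say whether the string Lie 2-algebra can be the algebra of all vector fields on a stack, or whether $L_\G$ is subject to an integrability condition. The same problem can be posed globally: which 2-groups are automorphism 2-groups of differentiable stacks?

We answer both questions completely in finite dimensions. Theorem \ref{thm:algebras} states that \emph{every finite dimensional Lie 2-algebra is equivalent to $L_\G$ for some Lie groupoid $\G$}. Theorem \ref{thm:groups} states that \emph{every Lie 2-group is equivalent to the automorphism stack of some differentiable stack}. Here a Lie 2-group is any group object in differentiable stacks. It may be disconnected or non-strict, and its isomorphism classes need not form a manifold. All the groupoids we construct are finite dimensional, Hausdorff and second countable.

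Realization problems of this kind have a long history. Every connected Lie group is the automorphism group of a Stein manifold \cite{Win}, and every connected algebraic group is the connected automorphism group of a projective scheme \cite{BS}. For stacks, the closest earlier results known to us are the following. The case $V=0$ of Theorem \ref{thm:algebras} is classical in the theory of Lie foliations \cite{Mol}: one divides a Lie group by a dense countable subgroup. Eilenberg and Mac Lane \cite{EM} and Hochschild \cite{Hoc} realized degree three classes as obstructions of outer actions, but did not require these actions to exhaust the symmetries. Lie 2-algebras and 2-groups of symmetries of gerbes are studied in \cite{Col,KV,BMS}. In particular \cite{BMS} obtains string 2-group models from those symmetries of the basic gerbe that cover translations. The full symmetry 2-group of that gerbe is infinite dimensional, and the translations have to be singled out in advance.

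We start, as in \cite{Mol,BS}, from the fact that left translations form the centralizer of a dense set of right translations. For a 2-group with isotropy $A$ this fails, because every equivariant principal $A$-bundle gives a further symmetry. Our main tool, Theorem \ref{thm:acyclic}, removes these bundles. It uses right translations depending on a parameter in $\R^4$, together with affine transformations of the parameter. It then remains to produce the degree three class without creating new symmetries. For Lie 2-algebras we do this with an explicit extension of Heisenberg type. For Lie 2-groups we use the Kan--Thurston theorem, and then a theorem of Minasyan to eliminate the remaining discrete automorphisms.

Section \ref{sec:prelim} fixes conventions and states the results that we quote. Section \ref{sec:acyclic} contains the vanishing theorem. The two realization theorems are proved in Sections \ref{sec:algebras} and \ref{sec:groups}, which are independent of each other. In Section \ref{sec:applications} we draw some consequences, and show that foliation, proper and transitive groupoids would not suffice. Two technical proofs are placed in the Appendix.

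\section{Preliminaries}\label{sec:prelim}

Manifolds are finite dimensional, Hausdorff and second countable. This applies also to Lie groups and to the arrows of Lie groupoids. A differentiable stack is the quotient stack of a Lie groupoid.

\subsection{Lie 2-algebras}

By a \textbf{Lie 2-algebra} we mean a real 2-term $L_\infty$-algebra, and by an equivalence an $L_\infty$ quasi-isomorphism. The strict Lie 2-algebras are the crossed modules. For these, being equivalent is the same as being isomorphic in the derived category used in \cite{OW}; see \cite{Noo}.

By \cite{BC}, equivalence classes of Lie 2-algebras correspond bijectively to isomorphism classes of triples $(\g,V,[c])$, where $\g$ is a Lie algebra, $V$ is a $\g$-module and $[c]\in H^3(\g,V)$. We call $[c]$ the \textbf{Postnikov class}. We say that the Lie 2-algebra is \textbf{finite dimensional} if $\g$ and $V$ are.

For a crossed module $\delta:\mathfrak m\to\mathfrak n$ with action $D$, one has $\g=\mathrm{coker}\,\delta$ and $V=\ker\delta$. Choose a linear section $\sigma:\g\to\mathfrak n$ and a linear map $\beta:\Lambda^2\g\to\mathfrak m$ with $\delta\beta(\xi,\eta)=[\sigma\xi,\sigma\eta]-\sigma[\xi,\eta]$. Then the Postnikov class is represented by
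\begin{equation}\label{eq:postnikov}
c(\xi,\eta,\zeta)=\sum_{\text{cyclic}}\Big(D_{\sigma\xi}\,\beta(\eta,\zeta)-\beta([\xi,\eta],\zeta)\Big).
\end{equation}
The overall sign is immaterial, since $-\mathrm{id}_V$ is a module automorphism.

\subsection{Multiplicative vector fields}

Let $\G\rr U$ be a Lie groupoid with Lie algebroid $A_\G$. A vector field on $\G$ is \textbf{multiplicative} if it is a groupoid morphism $\G\to T\G$. By \cite{OW,BEL}, the formulas
\[
\delta:\Gamma(A_\G)\to\mathfrak X_{mult}(\G),\qquad \delta\lambda=\lambda^r-\lambda^l,\qquad (D_X\lambda)^r=[X,\lambda^r]
\]
define a crossed module $L_\G$, whose equivalence class is Morita invariant. As in \cite{OW}, we write $H^0(L_\G)=\ker\delta$ and $H^1(L_\G)=\mathrm{coker}\,\delta$.

\subsection{Lie 2-groups and quotient stacks}\label{subsec:stacks}

For a stack $\X$, the \textbf{automorphism stack} $\AUT(\X)$ assigns to a manifold $T$ the 2-group of self-equivalences of $T\times\X$ over $T$.

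A \textbf{Lie 2-group} is a group object $\GG$ in the 2-category of differentiable stacks \cite{Blo,SP}. The isotropy group $A$ of its unit is an abelian Lie group. Translation identifies the automorphism group of any object of $\GG(S)$ with $C^\infty(S,A)$. Thus, if $G$ denotes the sheaf of isomorphism classes of $\GG$, then $\GG\to G$ is a gerbe banded by $A$, with fibre $BA$ over the unit. The following description of $G$ is deduced from \cite{TZ} in Appendix \ref{app:structure}.

\begin{proposition}\label{prop:structure}
There are a Lie group $H$ with simply connected identity component and a countable normal subgroup $\Delta\subset H$ such that $G\cong H/\Delta$ as sheaves of groups. Here $\Delta$ is given the discrete smooth structure, and need not be closed.
\end{proposition}

We use two standard facts about stacks.

First, a weak action of a countable group $\Pi$ on a differentiable stack $\W$ has a quotient $[\W/\Pi]\to B\Pi$, with fibre $\W$; see \cite{GN,NSS}. Automorphisms of the quotient over $B\Pi$ are the same as equivariant automorphisms of $\W$. The quotient is differentiable. Indeed, an atlas $U$ of $\W$ is also an atlas of $[\W/\Pi]$, with manifold of arrows $\coprod_{\pi\in\Pi}U\times_{\pi,\W}U$.

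Second, let $q:\X\to\Y$ be a gerbe, that is, a morphism which is locally surjective on objects and on arrows. Its \textbf{relative isotropy} at an object $x$ is the kernel of $\Aut(x)\to\Aut(qx)$. For any stack $\mathcal Z$, composition with $q$ identifies $\Hom(\Y,\mathcal Z)$ with the full subgroupoid of $\Hom(\X,\mathcal Z)$ of morphisms that kill the relative isotropy. If $\mathcal Z$ is differentiable, it is enough to check this condition at points of $\X$. This is because an automorphism of an object of $\mathcal Z(S)$ is locally a smooth map to a manifold of arrows, and so is determined by its values at the points of $S$.

\subsection{Two theorems on discrete groups}

\begin{theorem}[Kan--Thurston \cite{KT}; see {\cite[Theorem A]{Lea}}]\label{thm:KT}
For every countable connected CW complex $B$ there are a countable group $\Pi_1$ and a map $B\Pi_1\to B$ with acyclic homotopy fibre.
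\end{theorem}

Acyclicity of the fibre is equivalent to the usual conclusion, that the map is a homology isomorphism for all local coefficients on $B$. Countability follows from the version in \cite{Lea}, which preserves finiteness of simplicial complexes and commutes with unions.

\begin{theorem}[Minasyan \cite{Min}]\label{thm:Min}
Every countable group is isomorphic to $\Out(N)$ for some finitely generated infinite simple group $N$.
\end{theorem}

\section{A vanishing theorem}\label{sec:acyclic}

Throughout this section, $H$ is a Lie group whose identity component $H^0$ is simply connected, and $C\subset H$ is a countable subgroup meeting every component. We put $Z=\R^4$ and $M=Z\times H$. We construct a countable group $Q$ acting on $M$, which commutes with the left translations of $H$ and admits no nontrivial equivariant principal bundles with abelian structure group.

\subsection{Construction of the action}

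Fix a basis $X_1,\dots,X_n$ of the Lie algebra of $H$, and let
\[
E(t)=\exp(t_1X_1)\cdots\exp(t_nX_n),\qquad t\in\R^n.
\]
On a fixed neighbourhood of the origin of $\R^n\times\R^n$ we have $E(s)E(t)=E(m(s,t))$, where $m$ is smooth and $m(0,0)=0$. For a subfield $K\subset\R$, let $D_K^0$ be the group generated by the elements $\exp(tX_i)$ with $t\in K$. Let $D_K$ be the group generated by $D^0_K$ and $C$.

\begin{lemma}\label{lem:field}
There is a countable subfield $K\subset\R$ containing $2^{1/5}$ such that
\begin{itemize}
\item[i)] $m(s,t)\in K^n$ whenever $s,t\in K^n$ and $m(s,t)$ is defined;
\item[ii)] $D_K\cap H^0=D_K^0$.
\end{itemize}
\end{lemma}

\begin{proof}
Every element of $H^0$ is a finite product of elements $\exp(tX_i)$. Start with $K_0=\mathbb Q(2^{1/5})$. Given a countable field $K_j$, write each element of the countable group $D_{K_j}\cap H^0$ as such a product. Obtain $K_{j+1}$ by adjoining the numbers $t$ that occur, together with the coordinates of all $m(s,t)$ with $s,t\in K_j^n$. The union of the $K_j$ has the required properties.
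\end{proof}

Fix such a field $K$. The group $D_K$ is dense in $H$. Let
\[
\Gamma=K^4\rtimes SL_4(K)
\]
act affinely on $Z$. This is a perfect group. Let $\mathcal A\subset C^\infty(Z,H)$ be the group generated by the constant maps with values in $D_K$ and by the maps $z\mapsto\exp(\ell(z)X_i)$, where $\ell$ is a linear form with coefficients in $K$. The group $\mathcal A$ is stable under $\Gamma$, and $a(z)\in D_K$ for $a\in\mathcal A$ and $z\in K^4$.

\begin{definition}
We let $Q=\mathcal A\rtimes\Gamma$ act on $M=Z\times H$ by
\[
\gamma\cdot(z,h)=(\gamma z,h),\qquad a\cdot(z,h)=(z,\,h\,a(z)^{-1}).
\]
\end{definition}

The group $Q$ is countable. Its action is real analytic, commutes with left translations, and has all orbits dense.

\begin{lemma}\label{lem:Q}
\begin{itemize}
\item[i)] The $Q$-invariant vector fields on $M$ are exactly the right invariant vector fields of the factor $H$.
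\item[ii)] If $z\in K^4$, $a\in\mathcal A$ and $a(z)=1$, then $a$ is a product of commutators of elements of $Q$ which fix $\{z\}\times H$ pointwise.
\end{itemize}
\end{lemma}

\begin{proof}
i) Right invariant vector fields generate left translations, so they are $Q$-invariant. An invariant vector field is determined by its value at $(0,1)$, since the orbit of this point is dense. That value is fixed by $-1\in SL_4(K)$, so it is tangent to $H$.

ii) After conjugating by a translation we may assume $z=0$. Consider the maps $b_\ell=d\exp(\ell X_i)d^{-1}$ with $d\in D_K$. They take the value $1$ at the origin. They generate a subgroup $\mathcal A_0$ which is normalized by $D_K$, so $\mathcal A=\mathcal A_0D_K$. Hence $\mathcal A_0$ is the kernel of evaluation at the origin. Finally, $b_\ell$ is the commutator of $b_{\ell/2}$ and $-1\in SL_4(K)$, both of which fix $\{0\}\times H$ pointwise.
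\end{proof}

\subsection{Equivariant principal bundles}

The next lemma concerns the affine group alone. It is proved in Appendix \ref{app:affine}.

\begin{lemma}\label{lem:affine}
Let $W$ be a manifold and $A$ an abelian Lie group. Every $\Gamma$-equivariant principal $A$-bundle on $Z\times W$ is isomorphic to $Z\times P$, for some principal $A$-bundle $P\to W$, with $\Gamma$ acting on the factor $Z$ only.
\end{lemma}

\begin{theorem}\label{thm:acyclic}
Let $T$ be a manifold and $A$ an abelian Lie group, not necessarily connected. Pullback is an equivalence from the category of principal $A$-bundles on $T$ to that of $Q$-equivariant principal $A$-bundles on $T\times M$.
\end{theorem}

\begin{proof}
Since orbits are dense, an invariant smooth map from $T\times M$ to a manifold factors through $T$. Hence pullback is fully faithful.

Now take an equivariant bundle. By Lemma \ref{lem:affine} we may write it as $Z\times P$, with $P\to T\times H$ and with $\Gamma$ acting on $Z$ only. An element $a\in\mathcal A$ then acts by
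\[
(z,p)\mapsto(z,\Psi_a(z)p).
\]
Here $\Psi_a(z)$ is an automorphism of $P$ which covers right translation by $a(z)^{-1}$ and depends smoothly on $z$. We have
\[
\Psi_{aa'}(z)=\Psi_a(z)\Psi_{a'}(z),\qquad \Psi_{a\circ\gamma^{-1}}(\gamma z)=\Psi_a(z).
\]
For a constant $d\in D_K$, the second identity and continuity show that $\Psi_d(z)$ is independent of $z$. We denote it by $\Psi(d)$. This defines an action of $D_K$ on $P$.

The elements of $Q$ fixing $\{z\}\times H$ pointwise act on $\{z\}\times P$ through the abelian group $C^\infty(T\times H,A)$. By Lemma \ref{lem:Q} ii), it follows that $\Psi_a(z)=\mathrm{id}$ if $z\in K^4$ and $a(z)=1$. Applying this to $a(z)^{-1}a$ for arbitrary $a$ gives
\begin{equation}\label{eq:values}
\Psi_a(z)=\Psi(a(z)),\qquad a\in\mathcal A,\ z\in K^4.
\end{equation}

We claim that $\Psi$ extends to a smooth action of $H$. Put $\phi_i(t)=\Psi_{a_i}(t,0,0,0)$, where $a_i(z)=\exp(z_1X_i)$. This depends smoothly on $t\in\R$, and equals $\Psi(\exp tX_i)$ for $t\in K$. By continuity, $\phi_i$ is a one-parameter group. Let $\hat E(t)=\phi_1(t_1)\cdots\phi_n(t_n)$. By Lemma \ref{lem:field} i), the identity
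\[
\hat E(s)\hat E(t)=\hat E(m(s,t))
\]
holds for small $s,t\in K^n$, and hence for all small $s,t$. Thus $E(t)\mapsto\hat E(t)$ is a local homomorphism. As $H^0$ is simply connected, it extends to a smooth action $\Psi^0$ of $H^0$ on $P$. We have $\Psi^0(\exp tX_i)=\phi_i(t)$, so $\Psi^0$ agrees with $\Psi$ on $D_K^0=D_K\cap H^0$. The formula
\[
\Psi(dh)=\Psi(d)\Psi^0(h),\qquad d\in D_K,\ h\in H^0,
\]
therefore defines a smooth extension of $\Psi$ to $H$. It is multiplicative on a dense subgroup, so it is an action. This proves the claim.

By continuity, \eqref{eq:values} now holds for all $z\in Z$. The action of $H$ on $P$ covers the action by right translations on $T\times H$. Hence $P$ is $H$-equivariantly isomorphic to the pullback of $P|_{T\times\{1\}}$. By \eqref{eq:values}, the induced isomorphism over $T\times M$ is $Q$-equivariant.
\end{proof}

\section{Realization of Lie 2-algebras}\label{sec:algebras}

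Fix a finite dimensional Lie algebra $\g$, a finite dimensional representation $\rho:\g\to\mathfrak{gl}(V)$ and a 3-cocycle $c\in\Lambda^3\g^*\otimes V$. Let $H$ be the connected and simply connected group of $\g$, and let $Q$ and $M$ be as in Section \ref{sec:acyclic}, with $C=\{1\}$. Choose a Lie algebra isomorphism $\xi\mapsto\xi_M$ from $\g$ onto the $Q$-invariant vector fields on $M$.

\subsection{Local primitives of the cocycle}

Let $\mathcal C^p$ be the sheaf of real analytic maps from $M$ to $\Lambda^p\g^*\otimes V$. The Lie algebra $\g$ acts on $\mathcal C^0$ by
\[
\xi\cdot u=\xi_Mu+\rho(\xi)u.
\]
Let $d$ be the Chevalley--Eilenberg differential on $\mathcal C^\bullet$. It commutes with the action of $Q$ by composition of functions.

The fields $\xi_M$ trivialize the tangent bundle along the fibres of $M\to Z$. So $(\mathcal C^\bullet,d)$ is the analytic de Rham complex of a flat connection along these fibres. By the Poincar\'e lemma it is exact in positive degrees, and through every vector of $V$ at every point there passes a local section $u$ with $du=0$.

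The cocycle $c$ is a closed $Q$-invariant section of $\mathcal C^3$. Choose a countable open cover of $M$ on whose members $c$ is exact, and let $U$ be the disjoint union of these members. We pull all the sheaves and vector fields back to $U$, and fix
\[
b\in\mathcal C^2(U),\qquad db=c.
\]
Let $\mathcal R\rr U$ be the pullback of $Q\ltimes M$. It is an \'etale groupoid presenting $[M/Q]$. An arrow $r:x\to y$ carries a germ $u$ at $x$ to a germ $ru$ at $y$, with $(ru)(y)=u(x)$.

Consider the pairs $(r,\alpha)$, with $r:x\to y$ in $\mathcal R$ and $\alpha\in\mathcal C^1_y$, such that
\begin{equation}\label{eq:alpha}
d\alpha=b_y-r\,b_x .
\end{equation}
They form a groupoid with product $(r,\alpha)(r',\alpha')=(rr',\alpha+r\alpha')$. We give it the sheaf topology. Its projection to $\mathcal R$ is a local homeomorphism, and is onto because the right hand side of \eqref{eq:alpha} is closed. The groupoid is Hausdorff, by the identity principle for analytic functions. It need not be second countable, so we pass to an open subgroupoid.

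Choose countably many local sections of the projection whose domains cover $\mathcal R$. Together with the units, they generate a second countable open subgroupoid $\mathcal T_0$. The kernel of $\mathcal T_0\to\mathcal R$ is a second countable sheaf of closed 1-cochains. It is therefore covered by countably many local sections $du_j$, where the $u_j$ are local sections of $\mathcal C^0$. Fix $y_0\in U$, and add to the $u_j$ finitely many sections near $y_0$ which satisfy $du=0$ and whose values at $y_0$ span $V$.

Let $\mathcal S\subset\mathcal C^0$ be the $\mathcal R$-invariant subsheaf of abelian groups generated by all these sections. It is second countable. Then
\[
\mathcal T=\{(r,\alpha+du)\;:\;(r,\alpha)\in\mathcal T_0,\ u\in\mathcal S_{t(r)}\}
\]
is an \'etale Lie groupoid. The morphism $\mathcal T\to\mathcal R$ is onto, with kernel $d\mathcal S$.

\subsection{Construction of the groupoid}

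Let $\mathcal E$ be the manifold of tuples
\[
e=(r,\alpha,u,n,\epsilon),\qquad (r,\alpha)\in\mathcal T,\quad u\in\mathcal S_{t(r)},\quad n\in\Z,\quad\epsilon\in\{\pm1\},
\]
with the sheaf topology, and with the source and target of $r$. For composable $e,e'$ put
\[
\kappa(e,e')=\epsilon\,n\,ru'\in\mathcal S_{t(r)}
\]
and
\[
ee'=\big(rr',\ \alpha+r\alpha'+d\kappa(e,e'),\ u+\epsilon\,ru',\ n+\epsilon n',\ \epsilon\epsilon'\big).
\]
We have
\begin{equation}\label{eq:kappa}
\kappa(e,e')+\kappa(ee',e'')=r\kappa(e',e'')+\kappa(e,e'e''),
\end{equation}
since both sides equal $\epsilon n\,ru'+(\epsilon\epsilon'n+\epsilon'n')\,rr'u''$. Hence the product is associative, and $\mathcal E\rr U$ is an \'etale Lie groupoid with units $(1_y,0,0,0,1)$.

For $y\in U$, let $\mathcal E_y'$ be the group of arrows lying over $1_y\in\mathcal R$. It contains the elements
\[
\iota=(1_y,0,0,0,-1),\qquad\nu=(1_y,0,0,1,1),\qquad\langle u\rangle=(1_y,0,u,0,1),\quad u\in\mathcal S_y.
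\]
They satisfy
\begin{equation}\label{eq:relations}
\iota^2=1,\qquad\iota\nu\iota=\nu^{-1},\qquad\iota\langle u\rangle\iota=\langle u\rangle^{-1},\qquad\nu\langle u\rangle=(1_y,du,0,0,1)\,\langle u\rangle\nu .
\end{equation}

\begin{lemma}\label{lem:noH1}
Every smooth groupoid morphism $f:\mathcal E\to V$ has the form $\lambda\circ t-\lambda\circ s$ with $\lambda\in C^\infty(U,V)$.
\end{lemma}

\begin{proof}
The kernel of $\mathcal T\to\mathcal R$ is $d\mathcal S$. So the last relation in \eqref{eq:relations} shows that $\mathcal E'_y$ is generated by $\iota$, $\nu$ and the $\langle u\rangle$. The first three relations show that $f$ vanishes on these generators. As $\mathcal E\to\mathcal R$ is a surjective local diffeomorphism, $f$ descends to a smooth morphism $\mathcal R\to V$. This defines a principal $V$-bundle on $[M/Q]$, which is trivial by Theorem \ref{thm:acyclic}. A trivialization provides $\lambda$.
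\end{proof}

\begin{definition}
The Lie groupoid $\G\rr U$ is $\mathcal E\times V$, with the product
\[
(e,v)(e',v')=\big(ee',\ v+v'+\kappa(e,e')(y)\big),\qquad y=t(e).
\]
\end{definition}

Here $V$ has its usual smooth structure, and $\kappa(e,e')(y)$ is the value of the germ at $y$. Associativity follows from \eqref{eq:kappa}.

\subsection{Multiplicative vector fields on $\G$}

The Lie algebroid of $\G$ is $U\times V$, with zero anchor and zero bracket. Each $\xi_M$ lifts uniquely to the \'etale groupoid $\mathcal E$. Given $\xi\in\g$, $\varphi\in\mathfrak{gl}(V)$ and $f\in C^\infty(\mathcal E,V)$, let $X(\xi,\varphi,f)$ be the vector field on $\mathcal E\times V$ whose first component is the lift of $\xi_M$ and whose second component at $(e,v)$ is $f(e)-\varphi v$.

\begin{proposition}\label{prop:mult}
The multiplicative vector fields on $\G$ are the fields $X(\xi,\varphi,f)$ such that
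\begin{equation}\label{eq:mult}
f(ee')-f(e)-f(e')=\big((\xi_M+\varphi)\,\kappa(e,e')\big)(t(e))
\end{equation}
for all composable $e,e'$. For $\lambda\in\Gamma(A_\G)=C^\infty(U,V)$ one has
\begin{equation}\label{eq:xmod}
\delta\lambda=X(0,0,\lambda\circ t-\lambda\circ s),\qquad D_{X(\xi,\varphi,f)}\lambda=(\xi_M+\varphi)\lambda,
\end{equation}
and the bracket is
\begin{equation}\label{eq:bracket}
[X(\xi,\varphi,f),X(\eta,\psi,f')]=X\big([\xi,\eta],\,[\varphi,\psi],\,(\xi_M+\varphi)f'-(\eta_M+\psi)f\big).
\end{equation}
\end{proposition}

\begin{proof}
A multiplicative vector field covers an $\mathcal R$-invariant vector field on $U$. By Lemma \ref{lem:Q} i), this is $\xi_M$ for some $\xi\in\g$. Since $\mathcal E$ is \'etale, the first component of the field is the lift of $\xi_M$. Let $F(e,v)\in V$ be the second component. Differentiating the product shows that multiplicativity means
\[
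F\big(ee',v+v'+\kappa(e,e')(y)\big)=F(e,v)+F(e',v')+\big(\xi_M\kappa(e,e')\big)(y).
\]
The germ $\kappa(e,e')$ vanishes when $e$ or $e'$ is a unit. Taking both to be units gives $F(1_y,v)=-\varphi(y)v$, with $\varphi(y)$ linear. Taking just one of them to be a unit gives
\[
F(e,v)=F(e,0)-\varphi(t(e))v=F(e,0)-\varphi(s(e))v.
\]
Thus $\varphi$ is constant on orbits, and hence constant. With $f(e)=F(e,0)$, the condition becomes \eqref{eq:mult}.

The fields $\lambda^r$ and $\lambda^l$ are tangent to $V$, with components $\lambda\circ t$ and $\lambda\circ s$. Formulas \eqref{eq:xmod} and \eqref{eq:bracket} now follow from the coordinate expression of the Lie bracket.
\end{proof}

\begin{theorem}\label{thm:algebras}
Every finite dimensional Lie 2-algebra is equivalent to $L_\G$ for a regular Lie groupoid $\G$ all of whose orbits are dense.
\end{theorem}

\begin{proof}
We show that the triple associated to $L_\G$, for the groupoid above, is $(\g,V,[c])$.

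For $\xi\in\g$ define $f_\xi(r,\alpha,u,n,\epsilon)=\alpha(\xi)(t(r))$. By the definition of the product in $\mathcal E$,
\[
f_\xi(ee')-f_\xi(e)-f_\xi(e')=\big(d\kappa(e,e')\big)(\xi)(y)=\big((\xi_M+\rho(\xi))\kappa(e,e')\big)(y).
\]
Hence $\sigma\xi=X(\xi,\rho(\xi),f_\xi)$ is multiplicative. The Lie algebra morphism $X(\xi,\varphi,f)\mapsto\xi$ therefore maps $\mathfrak X_{mult}(\G)$ onto $\g$.

Let $X(0,\varphi,f)$ be in its kernel, and take $u\in\mathcal S_{y_0}$ with $du=0$. By \eqref{eq:relations}, the elements $\nu$ and $\langle u\rangle$ commute. On the other hand $\kappa(\nu,\langle u\rangle)=u$ and $\kappa(\langle u\rangle,\nu)=0$. Applying \eqref{eq:mult} to these two pairs gives $\varphi\,u(y_0)=0$. Such values $u(y_0)$ span $V$, so $\varphi=0$. Then $f$ is a groupoid morphism, and Lemma \ref{lem:noH1} shows that $X(0,0,f)$ lies in the image of $\delta$. We conclude that $H^1(L_\G)\cong\g$.

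By \eqref{eq:xmod} and the density of orbits, $H^0(L_\G)$ is the space $V$ of constant functions, and $\sigma\xi$ acts on it by $\rho(\xi)$.

Finally, \eqref{eq:bracket} gives $[\sigma\xi,\sigma\eta]-\sigma[\xi,\eta]=X(0,0,f)$, where for $e:x\to y$
\[
f(e)=(d\alpha)(\xi,\eta)(y)=b(\xi,\eta)(y)-b(\xi,\eta)(x),
\]
by \eqref{eq:alpha}. This vector field is $\delta(b(\xi,\eta))$. We may thus take $\beta=b$ in \eqref{eq:postnikov}. Since $D_{\sigma\xi}=\xi_M+\rho(\xi)$, the resulting cocycle is $db=c$.
\end{proof}

\section{Realization of Lie 2-groups}\label{sec:groups}

Fix a Lie 2-group $\GG$, with isotropy group $A$ and sheaf of isomorphism classes $G=H/\Delta$, as in Proposition \ref{prop:structure}. Apply Section \ref{sec:acyclic} to $H$, with a countable subgroup $C$ that contains $\Delta$.

Being countable and normal, $\Delta$ is centralized by $H^0$. It follows that the constant maps with values in $\Delta$ form a normal subgroup of $Q$. We put
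\[
\bar Q=Q/\Delta,\qquad\Y=[M/Q]=[(Z\times G)/\bar Q].
\]

\subsection{Construction of the stack}

Regard $\W=Z\times\GG$ as the trivial principal $\GG$-bundle over $Z$, with $\GG$ acting on the left. Let $\mathcal K=\GG(Z)\rtimes\Gamma$ be the 2-group of its bundle automorphisms covering elements of $\Gamma$. An object $a\in\GG(Z)$ acts by right multiplication with $a^{-1}$.

Since $Z$ is contractible, the sheaf of smooth $A$-valued functions on $Z$ has no cohomology in positive degrees. So every element of $G(Z)$ lifts to $\GG(Z)$, uniquely up to isomorphism. The classifying space of the discrete 2-group $\mathcal K$ therefore satisfies
\[
\pi_1B\mathcal K=G(Z)\rtimes\Gamma,\qquad\pi_2B\mathcal K=C^\infty(Z,A).
\]

The natural homomorphism $\bar Q\to G(Z)\rtimes\Gamma$ is induced by a map to $B\mathcal K$ from a countable presentation 2-complex of $\bar Q$. Attach countably many 2-spheres at the base point of this complex, and map them to the constant functions given by a dense sequence in $A$. We obtain a countable complex $B$ and a map $B\to B\mathcal K$ such that
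\begin{itemize}
\item[i)] $\pi_1B=\bar Q$;
\item[ii)] the image of $\pi_2B$ in $C^\infty(Z,A)$ contains a dense set of constants.
\end{itemize}

Choose $B\Pi_1\to B$ as in Theorem \ref{thm:KT}. The composite $B\Pi_1\to B\mathcal K$ is a weak action of $\Pi_1$ on $\W$ by bundle automorphisms. It covers the action of $\bar Q$ on $Z\times G$, through the surjection $\Pi_1\to\bar Q$.

Next choose $N$ as in Theorem \ref{thm:Min} with $\Out(N)=\Pi_1$, and put $\Pi=\Aut(N)$. This group is countable, as $N$ is finitely generated. It fits into an exact sequence
\[
1\to N\to\Pi\to\Pi_1\to1,
\]
and we let it act on $\W$ through $\Pi_1$.

\begin{definition}
We put $\X_1=[\W/\Pi_1]$ and $\X=[\W/\Pi]=\X_1\times_{B\Pi_1}B\Pi$.
\end{definition}

Both stacks are differentiable, and $\X\to\X_1$ and $\X_1\to\Y$ are gerbes. Since $\Pi$ acts by bundle automorphisms,
\[
\varpi:\X\to[Z/\Pi]
\]
is a principal $\GG$-bundle. In particular, the action of $\GG$ defines a morphism of group stacks $\GG\to\AUT(\X)$.

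\subsection{Morphisms from $\X$ to $\GG$}

\begin{proposition}\label{prop:constant}
For every manifold $T$, pullback is an equivalence $\GG(T)\to\Hom(T\times\X,\GG)$.
\end{proposition}

\begin{proof}
We prove the statement for $\Y$, for $\X_1$ and for $\X$ in turn.

\emph{The stack $\Y$.} Fix a point $y_0$ of $\Y$. Pullback $\GG(T)\to\Hom(T\times\Y,\GG)$ is a morphism of 2-groups, and restriction to $T\times\{y_0\}$ is a left inverse. Every morphism from $T\times\Y$ to a manifold factors through $T$. Applied to $A$, this shows that pullback is bijective on automorphisms of the unit. It remains to prove that a morphism $F:T\times\Y\to\GG$ which is trivial on $T\times\{y_0\}$ is trivial.

Let $\bar F:T\times\Y\to G$ be the induced map. Its composite with the projection to the discrete group $H/\Delta H^0$ factors through $T$, and so is trivial. Thus $\bar F$ takes values in $H^0/\Lambda$, where $\Lambda=\Delta\cap H^0$ is countable and abelian. The pullback along $\bar F$ of the principal $\Lambda$-bundle $H^0\to H^0/\Lambda$ is trivial on $T\times\{y_0\}$. By Theorem \ref{thm:acyclic} it is trivial. Hence $\bar F$ lifts to the manifold $H^0$. So $\bar F$ factors through $T$, and therefore $\bar F=1$.

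It follows that $F$ factors through $BA$. It is then a principal $A$-bundle on $T\times\Y$ which is trivial on $T\times\{y_0\}$. A second application of Theorem \ref{thm:acyclic} shows that it is trivial.

\emph{The stack $\X_1$.} Let $w=(z,g)$ be a point of $\W$, and let $I$ be the relative isotropy group of $\X_1\to\Y$ at $w$. It is a Lie group, and is an extension
\[
1\to\Aut_\W(w)\to I\to\ker(\Pi_1\to\bar Q)\to1,\qquad\Aut_\W(w)\cong A.
\]
By Section \ref{subsec:stacks}, it suffices to show that every continuous homomorphism $I\to A$ is trivial. For this we exhibit a dense perfect subgroup of $I$.

Let $J$ be the homotopy fibre of $B\Pi_1\to B$. It is acyclic, so $\pi_1J$ is perfect. The composite $J\to B\Pi_1\to B\mathcal K$ is canonically null-homotopic. This trivializes the action of $\pi_1J$ on $\W$, and so gives a homomorphism $j:\pi_1J\to I$ lifting $\pi_1J\to\Pi_1$. Consider the exact sequence
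\[
\pi_2B\to\pi_1J\to\Pi_1\to\bar Q.
\]
It shows that the image of $j$ surjects onto $\ker(\Pi_1\to\bar Q)$. The restriction of $j$ to $\pi_2B$ is, up to sign, the composite
\[
\pi_2B\to\pi_2B\mathcal K=C^\infty(Z,A)\to\Aut_\W(w).
\]
Here the last map evaluates a 2-automorphism of $\mathrm{id}_\W$ at $w$. It is evaluation at $z$ followed by translation by $g$. By property ii) of $B$, the composite has dense image. Hence $j(\pi_1J)$ is dense in $I$.

\emph{The stack $\X$.} The relative isotropy of $\X\to\X_1$ is the perfect group $N$, which every morphism to $\GG$ kills. So Section \ref{subsec:stacks} applies once more.
\end{proof}

\subsection{Automorphisms of $\X$}

Let $p:\X\to B\Pi$ be the projection. For an object $x\in\X(S)$, let $\mathcal N_x$ be the sheaf on $S$ of those automorphisms of $x$ that become trivial in $\X_1$. Since $\X=\X_1\times_{B\Pi_1}B\Pi$, the morphism $p$ identifies $\mathcal N_x$ with the bundle of groups $p(x)\times_\Pi N$. Since $\Pi=\Aut(N)$, we recover the principal bundle $p(x)$ as
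\begin{equation}\label{eq:frames}
p(x)=\mathrm{Isom}(N,\mathcal N_x).
\end{equation}
This is natural in $x$, with arrows of $\X$ acting on the right hand side by conjugation. We also write $p$ and $\varpi$ for the composites with the projection $T\times\X\to\X$.

\begin{lemma}\label{lem:p}
For every automorphism $\Phi$ of $T\times\X$ over $T$, there is a unique 2-isomorphism $p\Rightarrow p\circ\Phi$.
\end{lemma}

\begin{proof}
Let $x$ be a point of $\X$. We claim that $\mathcal N_x\cong N$ is the only nonabelian simple normal subgroup of $\Aut(x)$. A different such subgroup $N'$ would meet $\mathcal N_x$ trivially, and hence commute with it. The image of $N'$ in $\Pi=\Aut(N)$ would then centralize the inner automorphisms. As $N$ has trivial centre, this image would be trivial. But the kernel of $\Aut(x)\to\Pi$ is the abelian group $A$. This contradiction proves the claim.

Thus $\Phi$ and its inverse preserve the subgroups $\mathcal N_x$ at all points. Triviality of an automorphism in $\X_1$ can be checked at points. So $\Phi$ induces isomorphisms $\mathcal N_x\to\mathcal N_{\Phi x}$ for all objects $x$. By \eqref{eq:frames}, these give a 2-isomorphism $p\Rightarrow p\circ\Phi$.

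Conversely, let $\eta:p\Rightarrow p\circ\Phi$ be any 2-isomorphism. Naturality gives $\eta_x\,p(n)\,\eta_x^{-1}=p(\Phi n)$ for local sections $n$ of $\mathcal N_x$. So $\eta_x$ induces the isomorphism $\mathcal N_x\to\mathcal N_{\Phi x}$ given by $\Phi$. By \eqref{eq:frames}, this determines $\eta_x$.
\end{proof}

\begin{lemma}\label{lem:varpi}
For every automorphism $\Phi$ of $T\times\X$ over $T$, there is a unique 2-isomorphism $\varpi\Rightarrow\varpi\circ\Phi$.
\end{lemma}

\begin{proof}
Uniqueness follows from Lemma \ref{lem:p}, because $[Z/\Pi]\to B\Pi$ is faithful.

By the same lemma, $\Phi$ comes from a $\Pi$-equivariant automorphism of $T\times\W$. We must show that the $Z$-component of this automorphism is the projection. As $Z$ is a manifold, this component factors through $T\times Z\times G$. It therefore pulls back to a smooth map
\[
\zeta:T\times Z\times H\to Z
\]
which is $\mathcal A$-invariant and $\Gamma$-equivariant. Invariance under the dense subgroup $D_K$ shows that $\zeta$ does not depend on the last variable. Equivariance under $K^4$ and continuity give $\zeta(t,z)=z+\zeta(t,0)$. Equivariance under $-1$ gives $\zeta(t,0)=0$.
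\end{proof}

\begin{theorem}\label{thm:groups}
For every Lie 2-group $\GG$ there are a differentiable stack $\X$, of dimension $\dim\GG+4$, and an equivalence of group stacks $\GG\simeq\AUT(\X)$.
\end{theorem}

\begin{proof}
Take the stack $\X$ constructed above, and let $T$ be a manifold. By Lemma \ref{lem:varpi}, the groupoid $\AUT(\X)(T)$ is equivalent to that of automorphisms of $T\times\X$ over $T\times[Z/\Pi]$.

Since $\varpi$ is a principal bundle, the action gives an equivalence $\GG\times\X\simeq\X\times_{[Z/\Pi]}\X$. Hence the groupoid of all endomorphisms of $T\times\X$ over $T\times[Z/\Pi]$ is equivalent to $\Hom(T\times\X,\GG)$. Here a morphism $F$ corresponds to $(t,x)\mapsto(t,F(t,x)\cdot x)$.

By Proposition \ref{prop:constant}, the last groupoid is equivalent to $\GG(T)$. An object of $\GG(T)$ corresponds to its action on $T\times\X$, which is invertible. Therefore the morphism $\GG(T)\to\AUT(\X)(T)$ defined by the action is an equivalence for every $T$.
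\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Picard groups and higher principal bundles}

The \textbf{Picard group} of a Lie groupoid is the group of isomorphism classes of its Morita self-equivalences \cite{BW}. It is the group of isomorphism classes of $\AUT(\X)(\ast)$, where $\X$ is the quotient stack. Taking $\GG$ to be an ordinary Lie group in Theorem \ref{thm:groups} gives the following.

\begin{corollary}
Every Lie group is the Picard group of a Lie groupoid.
\end{corollary}

Principal $\AUT(\X)$-bundles on a manifold $S$ are equivalent to stacks over $S$ that are locally equivalent to $S\times\X$; see \cite{NSS}. So Theorem \ref{thm:groups} also describes all higher principal bundles with finite dimensional structure 2-group.

\begin{corollary}\label{cor:bundles}
For every Lie 2-group $\GG$ there is a differentiable stack $\X$ with the following property. Over any manifold, the 2-groupoid of principal $\GG$-bundles is equivalent to that of locally trivial bundles of stacks with fibre $\X$.
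\end{corollary}

\begin{example}(The string 2-group)
Let $\GG$ be the finite dimensional model of $\mathrm{String}(n)$ from \cite{SP}. It is the full automorphism 2-group of a differentiable stack $\X$. A principal $\mathrm{String}(n)$-bundle is thus the same as a fibre bundle with fibre $\X$, with no reduction of the structure group imposed.
\end{example}

\begin{example}(Non-discrete periods)
Let $\g=\mathfrak{su}(2)\oplus\mathfrak{su}(2)$, $V=\R$ and $c=c_0\oplus\sqrt2\,c_0$, where $c_0$ is the Cartan cocycle. The periods of $c$ on $\pi_3(SU(2)\times SU(2))$ are dense in $\R$. This is the obstruction to integration by a Lie 2-group found by Henriques \cite{Hen}. By Theorem \ref{thm:algebras}, this Lie 2-algebra is nevertheless the algebra of all vector fields on a differentiable stack. Vector fields on stacks therefore obey no integrality condition.
\end{example}

\subsection{Foliation, proper and transitive groupoids}

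The groupoids of Theorem \ref{thm:algebras} cannot in general be found in the classes where $L_\G$ is most easily computed.

\begin{proposition}
Let $\G$ be a Lie groupoid such that $H^1(L_\G)$ is finite dimensional.
\begin{itemize}
\item[i)] If $\G$ is a foliation groupoid, then $H^0(L_\G)=0$.
\item[ii)] If $\G$ is proper, then $H^1(L_\G)=0$.
\item[iii)] If $\G$ is transitive, then the Postnikov class restricts to zero on every semisimple subalgebra of $H^1(L_\G)$.
\end{itemize}
In particular, no groupoid of these three kinds realizes the string Lie 2-algebra.
\end{proposition}

\begin{proof}
i) If $\delta\lambda=0$, then $\lambda$ lies in the kernel of the anchor, which is zero.

ii) Suppose that some orbit is not open. By the linearization theorem \cite{CS}, it has a saturated neighbourhood that is Morita equivalent to an orthogonal action of a compact group on a ball of positive dimension. Multiply the Euler field of the ball by compactly supported radial functions. The resulting vector fields extend by zero to the stack, whose orbit space is Hausdorff. They induce infinitely many linearly independent derivations of the invariant functions, on which the image of $\delta$ acts by zero. This contradicts the hypothesis. So all orbits are open, and $\G$ is Morita equivalent to a disjoint union of compact groups. For these, $H^1(L_\G)$ is the first cohomology with adjoint coefficients \cite{OW}, which vanishes by averaging.

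iii) This is the easy direction of Hochschild's criterion \cite{Hoc}. By Morita invariance we may assume that $\G$ is a Lie group. Then $\Gamma(A_\G)$ is finite dimensional, and hence so is $\mathfrak X_{mult}(\G)$. By Levi's theorem, a semisimple subalgebra of $H^1(L_\G)$ lifts to a subalgebra of $\mathfrak X_{mult}(\G)$. On it we may take $\beta=0$ in \eqref{eq:postnikov}.
\end{proof}

\appendix

\section{Appendix}

\subsection{Isomorphism classes in a Lie 2-group}\label{app:structure}

We use the following theorem of Trentinaglia and Zhu \cite{TZ}. Every connected \'etale Lie 2-group is equivalent to the one defined by a crossed module $\Lambda\to H^0$, where $\Lambda$ is its fundamental group, taken as a discrete group, and $H^0$ is a connected and simply connected Lie group.

\begin{proof}[Proof of Proposition \ref{prop:structure}]
Choose a presentation $\mathcal H\rr U$ of the stack $\GG$. All isotropy groups are isomorphic to $A$, so the orbits form a regular foliation. After restricting to a complete transversal, we may assume that $\ker ds=\ker dt$. Near each arrow we then have $t=\phi\circ s$ for a local diffeomorphism $\phi$ of $U$. So each arrow determines a germ of a diffeomorphism.

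By translation, every isotropy arrow extends to a local section consisting of isotropy arrows. Its germ is therefore the identity. It follows that the germs form an \'etale groupoid $\bar{\mathcal H}\rr U$ with trivial isotropy. This groupoid is Hausdorff, because it injects continuously into $U\times U$. The morphism $\mathcal H\to\bar{\mathcal H}$ is a surjective submersion, so $\bar{\mathcal H}$ is second countable and presents the sheaf $G$. Thus $G$ is an \'etale Lie 2-group with trivial isotropy and countably many components.

Apply the theorem above to the identity component $G^0$. Since the isotropy is trivial, $\Lambda\to H^0$ is injective and $G^0=H^0/\Lambda$. The group $\Lambda$ is countable by second countability. As $H^0\to G^0$ is the universal cover, conjugation by any point of $G$ lifts uniquely to an automorphism of $H^0$.

Let $F$ be the free group on a set of points representing the components of $G$. It acts on $H^0$ by these lifts, and we put $H=H^0\rtimes F$. The natural homomorphism $H\to G$ is an epimorphism of sheaves. Its kernel $\Delta$ meets each component of $H$ in the empty set or in a coset of the discrete group $\Lambda$.
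\end{proof}

\subsection{Cocycles of the affine group}\label{app:affine}

\begin{proof}[Proof of Lemma \ref{lem:affine}]
Since $Z$ is contractible, the underlying bundle is a pullback from $W$. The equivariant structure is then given by functions $u_\gamma\in C^\infty(Z\times W,A)$ satisfying, in additive notation,
\[
u_{\gamma\gamma'}=\gamma'^*u_\gamma+u_{\gamma'}.
\]
We must show that $u_\gamma=\gamma^*f-f$ for some $f$.

Let $\mathfrak a$ be the Lie algebra of $A$. By a form we mean an $\mathfrak a$-valued form on $Z$ depending smoothly on $w\in W$. We call a form \emph{periodic} if it is invariant under $\Z^4$, and \emph{constant} if it is invariant under all translations. The derivatives $\alpha_\gamma=d_Zu_\gamma$ form a cocycle with values in 1-forms. We first reduce it to zero by subtracting coboundaries. We shall use that $SL_4(\Z)$ preserves no nonzero bilinear form on $\R^4$.

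\emph{Step 1.} Choose $\chi\in C_c^\infty(Z)$ with $\sum_{k\in\Z^4}k^*\chi=1$. The form $\omega=-\sum_k(k^*\chi)\alpha_k$ satisfies $k^*\omega-\omega=\alpha_k$ for $k\in\Z^4$. So we may assume that $\alpha_k=0$ for all $k\in\Z^4$. For translations $v,v'\in K^4$ the cocycle identity gives
\begin{equation}\label{eq:comm}
v^*\alpha_{v'}-\alpha_{v'}=v'^*\alpha_v-\alpha_v .
\end{equation}
Hence every $\alpha_v$ is now periodic.

\emph{Step 2.} Let $\theta=2^{1/5}$ and $v_0=(\theta,\theta^2,\theta^3,\theta^4)\in K^4$. For $0\neq k\in\Z^4$ and $j\in\Z$, the number $k\cdot v_0-j$ is a nonzero algebraic integer. Taking its norm shows that the distance from $k\cdot v_0$ to $\Z$ is at least a positive constant times $|k|^{-4}$. Division of Fourier coefficients by $e^{2\pi ik\cdot v_0}-1$ therefore produces a smooth periodic form $\omega$ such that $\alpha_{v_0}-(v_0^*\omega-\omega)$ is constant.

So we may also assume that $\alpha_{v_0}$ is constant. By \eqref{eq:comm}, every $\alpha_v$ is then invariant under the dense subgroup $\Z^4+\Z v_0$, and so is constant. In particular $v\mapsto\alpha_v$ is additive.

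\emph{Step 3.} For $h\in SL_4(K)$, conjugating the translation $v$ by $h$ gives the translation $hv$. The cocycle identity yields
\begin{equation}\label{eq:conj}
v^*\alpha_h-\alpha_h=h^*\alpha_{hv}-\alpha_v .
\end{equation}
Let $h\in SL_4(\Z)$. The right hand side vanishes for $v\in\Z^4$, so $\alpha_h$ is periodic. For any $v$, the left hand side then has mean zero on $Z/\Z^4$, while the right hand side is constant. Hence $\alpha_v=h^*\alpha_{hv}$.

For fixed $\mu\in K$ and $w\in W$, the pairing $(k,k')\mapsto\alpha_{\mu k}(k')$ on $\Z^4$ is thus bi-additive and $SL_4(\Z)$-invariant. So it vanishes. The vectors $\mu k$ generate $K^4$, and therefore $\alpha_v=0$ for all $v\in K^4$.

\emph{Step 4.} Now \eqref{eq:conj} shows that $\alpha_h$ is constant for all $h\in SL_4(K)$. Let $\varepsilon=-1\in SL_4(K)$. It acts on constant 1-forms by $-1$. The identity $\alpha_{h\varepsilon}=\alpha_{\varepsilon h}$ gives
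\[
2\alpha_h=\alpha_\varepsilon-h^*\alpha_\varepsilon .
\]
So $\alpha$ is the coboundary of the constant form $-\alpha_\varepsilon/2$.

\emph{Conclusion.} We have shown that the original cocycle satisfies $d_Zu_\gamma=\gamma^*\omega-\omega$ for some 1-form $\omega$. The 2-form $d_Z\omega$ is $\Gamma$-invariant. It is therefore constant and $SL_4(\Z)$-invariant, and so it is zero. Integration along rays gives a smooth map $\tilde f:Z\times W\to\mathfrak a$ with $d_Z\tilde f=\omega$. Put $f=\exp\tilde f$. The functions $u_\gamma-(\gamma^*f-f)$ do not depend on $z$, so they define a homomorphism $\Gamma\to C^\infty(W,A)$. It is trivial because $\Gamma$ is perfect.
\end{proof}

\end{document}
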